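\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CU}{\mathcal U}
\newcommand{\CX}{\mathcal X}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\AI}{\mathrm{AI}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rk}{\mathrm k}
\newcommand{\oL}{\operatorname{L}}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\oZ}{\operatorname{Z}}
\newcommand{\half}{\tfrac12}
\newcommand{\tw}[1]{{}^\sigma\!#1}
\newcommand{\bplus}{\mathop{\boxplus}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
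\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Galois invariance and Artin twists]{Galois invariance of symplectic type and the Blasius-Deligne conjecture for Artin twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over every number field, $\Aut(\BC)$ preserves the symplectic type of regular algebraic cuspidal automorphic representations of $\GL_{2n}$. This removes the Galois invariance hypothesis from the theorem of Jiang, Liu, Sun and Tian on the Blasius-Deligne conjecture. We then pass from Hecke characters to Artin representations induced along towers of cyclic extensions, with periods that factor over the real places. This second result covers all weights over totally real fields, CM fields and their solvable Galois extensions, and it covers all number fields when the two middle entries of the highest weight are distinct.
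\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The conjectures of Deligne and Blasius (\cite{D79,B97}) predict how a critical $L$-value changes under twisting and under $\Aut(\BC)$. For standard $L$-functions of symplectic type, Jiang, Liu, Sun and Tian (\cite{JLST}) proved the predicted reciprocity law for balanced twists by Hecke characters, and for those automorphisms of $\BC$ that preserve the symplectic type. We show that every automorphism does so, and we extend the law to non-abelian twists.

Let $\rk$ be a number field, with adele ring $\BA=\BA_f\times\rk_\infty$ and set of complex embeddings $\CE_\rk$. Let $\Pi$ be a regular algebraic cuspidal automorphic representation of $\GL_{2n}(\BA)$, $n\geq1$. Its coefficient system $F_\mu$ is the algebraic representation with the same infinitesimal character, of highest weight $\mu=\{\mu_1^\iota\geq\dots\geq\mu_{2n}^\iota\}_{\iota\in\CE_\rk}$. For $\sigma\in\Aut(\BC)$, let $\tw\Pi$ be the twist constructed in \cite{Cl90}. Given a Hecke character $\eta$, we call $\Pi$ \emph{$\eta$-symplectic} if $\Pi\cong\Pi^\vee\otimes\eta$ and
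\[
\oL(s,\Pi,\wedge^2\otimes\eta^{-1})\ \text{has a pole at } s=1.
\]
One may equally use a partial $L$-function here. In this case $\eta$ is algebraic and $\Pi$ has central character $\eta^n$; see \cite[Sections 1 and 7.1]{JLST}. Global $L$-functions are completed, and $\oL_f$ denotes the finite part.

For an algebraic Hecke character $\chi$, write $\chi_\infty=\prod_\iota\iota^{c_\iota}\cdot\chi^\natural$, with $c_\iota\in\BZ$ and $\chi^\natural$ a character of $\pi_0(\rk_\infty^\times)$. We call $\chi^\natural$ the \emph{sign} of $\chi$. It is also the sign of $\tw\chi$.

\begin{dfn}
The character $\chi$ is \emph{balanced} if $-\mu_n^\iota\leq c_\iota\leq-\mu_{n+1}^\iota$ for all $\iota\in\CE_\rk$.
\end{dfn}

If $\rk$ has no CM subfield, this says exactly that $\half$ is critical for $\oL(s,\Pi\otimes\chi)$. Put
\[
\Omega_{\mu,\chi}:=\mathrm i^{\sum_\iota\sum_{i=1}^n(\mu_i^\iota+c_\iota)},
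\]
and let $\CG(\chi)$ be the Gauss sum of \cite{JLST}. With $t_\sigma\in\widehat\BZ^\times$ the value of the cyclotomic character at $\sigma$, it satisfies
\begin{equation}\label{gauss}
\sigma(\CG(\chi))=\tw\chi(t_\sigma)\cdot\CG(\tw\chi).
\end{equation}

Our first result is the following.

\begin{thm}[Galois invariance]\label{thm:inv}
Let $\rk$ be any number field. If $\Pi$ is $\eta$-symplectic, then $\tw\Pi$ is $\tw\eta$-symplectic for every $\sigma\in\Aut(\BC)$.
\end{thm}

Assume from now on that $\Pi$ is $\eta$-symplectic. The identity \eqref{reci} below is proved in \cite[Theorem 1.6]{JLST} for $\sigma$ in any subgroup $\Upsilon\subset\Aut(\BC)$ whose elements satisfy the conclusion of Theorem \ref{thm:inv}. We may now take $\Upsilon=\Aut(\BC)$.

\begin{thm}[Blasius-Deligne conjecture]\label{thm:BD}
The Shalika periods $\Omega_\varepsilon(\tw\Pi,\tw\eta)\in\BC^\times$ of \cite[Definition 8.4]{JLST} are defined for all $\sigma\in\Aut(\BC)$, and
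\begin{equation}\label{reci}
\sigma\left(\frac{\oL(\half,\Pi\otimes\chi)}{\Omega_{\mu,\chi}\,\CG(\chi)^n\,\Omega_{\chi^\natural}(\Pi,\eta)}\right)
=\frac{\oL(\half,\tw\Pi\otimes\tw\chi)}{\Omega_{\mu,\chi}\,\CG(\tw\chi)^n\,\Omega_{\chi^\natural}(\tw\Pi,\tw\eta)}
\end{equation}
for all $\sigma\in\Aut(\BC)$ and all balanced $\chi$.
\end{thm}

\begin{cor}
For balanced $\chi$, the values $\oL(\half,\tw\Pi\otimes\tw\chi)$, $\sigma\in\Aut(\BC)$, are all zero or all nonzero.
\end{cor}

The period relations of \cite{B97} also concern twists by Artin representations. Call an extension a \emph{tower} if it is a finite succession of cyclic extensions. Base change and automorphic induction exist along towers (\cite{AC89,He12}). Let $\CK$ be the set of towers $K/\rk$ such that the base change $\Pi_K$ is cuspidal. For $K\in\CK$ and a finite order Hecke character $\xi$ of $K$, the Artin representation $\rho=\Ind_K^\rk\,\xi$ satisfies
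\[
\oL(s,\Pi\otimes\rho\otimes\chi)=\oL(s,\Pi_K\otimes\xi\chi_K).
\]
Put $d:=\dim\rho$. For a real place $v$ of $\rk$, let $d_v$ be the multiplicity of the eigenvalue $-\chi^\natural_v(-1)$ of a complex conjugation at $v$ acting on $\rho$. Put $e:=1$ if $K$ is totally imaginary or $\rho$ has nilpotent image. Otherwise let $e$ be the odd part of $d$.

\begin{thm}[Artin twists]\label{thm:Artin}
Assume one of the following conditions:
\begin{itemize}
\item[(A)] $\mu_n^\iota>\mu_{n+1}^\iota$ for all $\iota\in\CE_\rk$;
\item[(B)] $\rk$ is a tower over a totally real field.
\end{itemize}
Then there are nonzero complex numbers $\Omega_0(\tw\Pi,\tw\eta)$ and $\Omega_v(\tw\Pi,\tw\eta)$, for $v$ real, with the following property. For every $\rho$ as above and every balanced $\chi$, the quotient
\[
\Lambda(\Pi,\eta,\rho,\chi):=\frac{\oL(\half,\Pi\otimes\rho\otimes\chi)}
{\Omega_{\mu,\chi}^{\,d}\cdot\CG(\chi^d\det\rho)^n\cdot\Omega_0(\Pi,\eta)^d\cdot\prod_{v\ \mathrm{real}}\Omega_v(\Pi,\eta)^{d_v}}
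\]
satisfies
\[
\sigma\bigl(\Lambda(\Pi,\eta,\rho,\chi)^e\bigr)=\Lambda(\tw\Pi,\tw\eta,\tw\rho,\tw\chi)^e\qquad\text{for all }\sigma\in\Aut(\BC).
\]
In particular it is algebraic, and its $e$-th power lies in the compositum $\BQ(\Pi,\eta,\rho,\chi)$ of the rationality fields.
\end{thm}

The periods here are independent of $K$. Already the case $\rho=1$ relates Shalika periods of different signs.

\begin{cor}\label{cor:fact}
Under condition {\rm(A)}, for every sign $\varepsilon$,
\[
\Omega_\varepsilon(\Pi,\eta)\in\BQ(\Pi,\eta)^\times\cdot\Omega_0(\Pi,\eta)\prod_{\varepsilon_v\neq1}\Omega_v(\Pi,\eta).
\]
\end{cor}

We next compare these statements with earlier work.

\begin{rmk}
Theorem \ref{thm:inv} was known when $\rk$ has a real place (\cite[Theorem 5.3]{GR13}, \cite[Corollary 7.2]{CCDR26}), where the type can be read off at infinity. It was also known for trivial $\eta$, through Arthur's classification (\cite[Proposition 8.2]{CKT26}, as reported in \cite{JLST}). The general case is left open in \cite{JLST}, where it is linked to a classification for $\mathrm{GSpin}_{2n+1}$. Our proof uses no endoscopic classification. It detects the type by a Flicker--Rallis period of a quadratic base change. The behaviour of such periods under $\Aut(\BC)$ was studied by Gan and Raghuram in \cite[Section 6]{GR13}.
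\end{rmk}

\begin{rmk}
Apart from Theorem \ref{thm:inv}, everything in Theorem \ref{thm:BD} is due to \cite{JLST}, which completes the approach of Grobner and Raghuram (\cite{GR14}). For Hilbert modular forms, the factorization of periods up to algebraic numbers was conjectured by Shimura, and studied by Harris (\cite{H93}) and Yoshida (\cite{Y95}). The use of base change for this purpose goes back to their work. We exploit the fact that Theorem \ref{thm:BD} holds over fields of every signature.
\end{rmk}

\begin{rmk}
We do not obtain the whole of Blasius's conjecture. The balanced condition is retained, the Artin representations are of the special form above, and the exponent $e$ remains in some cases with real places. Conditions (A) and (B) serve to produce nonzero auxiliary $L$-values. We do not know how to remove them from Theorem \ref{thm:Artin}.
\end{rmk}

Most of the work concerns Theorem \ref{thm:Artin} when (A) fails. All balanced values are then central, and for general $n$ no character twist is known to be nonzero. Two ingredients replace such a twist. The first is a \emph{non-vanishing theorem} for twists of large rank with prescribed infinity type (Theorem \ref{thm:NV}). Its proof is in the spirit of the Burger--Sarnak method (\cite{BS91,P07}). The second is a \emph{rationality theorem} for the Rankin--Selberg convolution of two Eisenstein series (Theorem \ref{thm:RS}). The use of isobaric sums to isolate an $L$-value is due to Mahnkopf (\cite{M05}). The cancellation of unknown periods between representations of the same infinity type follows Chen (\cite{Ch22}).

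Section \ref{sec:inv} proves Theorem \ref{thm:inv}, and hence Theorem \ref{thm:BD}; it is independent of the rest of the paper. Sections \ref{sec:NV} and \ref{sec:MS} establish the two ingredients just described. Section \ref{sec:BC} compares Shalika periods over different fields, and Section \ref{sec:end} finishes the proof of Theorem \ref{thm:Artin}.

\section{Flicker--Rallis Periods and Galois Invariance}\label{sec:inv}

\subsection{Preliminaries on cohomology groups}
Let $C_\infty$ be the standard maximal compact subgroup of $\GL_m(\rk_\infty)$, and put
\[
\CX_{m,\rk}:=\GL_m(\rk)\BR_+^\times\backslash\GL_m(\BA)/C_\infty^0 .
\]
We fix an invariant orientation, and use Haar measures on finite adelic groups that give rational volumes to open compact subgroups. An algebraic representation $F$ defines a local system. Each $\sigma\in\Aut(\BC)$ gives $\sigma$-linear isomorphisms from the cohomology of $F$ to that of $\tw F$, with or without compact support. They commute with $\GL_m(\BA_f)\times\pi_0(\rk_\infty^\times)$, with pullback and cup product, and with integration. For a $(\mathfrak g_\infty,C_\infty)$-module $V$ on which $\BR_+^\times$ acts trivially, write $\oH^*(V):=\oH^*(\mathfrak g_\infty/\BR,C_\infty^0;V)$.

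If $\pi$ is regular algebraic and cuspidal with coefficient system $F$, then $\oH^*(\pi\otimes F^\vee)$ embeds in $\oH^*_c(\CX_{m,\rk},F^\vee)$ by means of rapidly decreasing forms. The map $\sigma$ carries it onto the corresponding space for $\tw\pi$ (\cite[Section 3.5]{Cl90}).

\subsection{A criterion for symplectic type}
In this subsection we assume only that $\Pi\cong\Pi^\vee\otimes\eta$ with $\eta$ algebraic. Choose a quadratic extension $\rk'/\rk$ that splits at all archimedean places and ramifies at a finite place where $\Pi$ is unramified. Let $\omega$ be its character. Then $\Pi\not\cong\Pi\otimes\omega$, so $\Pi':=\Pi_{\rk'}$ is cuspidal. It is regular algebraic, with $\Pi'_\infty=\Pi_\infty\widehat\otimes\Pi_\infty$ and coefficient system $F_\mu\otimes F_\mu$.

Put $\nu:=\eta^{-1}\omega$. The central character of $\Pi'$ restricts to $\eta^{2n}=\nu^{-2n}$ on $\BA^\times$, so we may define
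\[
\mathcal P(\varphi):=\int_{\GL_{2n}(\rk)\BR_+^\times\backslash\GL_{2n}(\BA)}\varphi(h)\nu(\det h)\,dh,\qquad\varphi\in\Pi'.
\]

\begin{lem}\label{lem:FR}
The representation $\Pi$ is $\eta$-symplectic if and only if $\mathcal P\neq0$.
\end{lem}

\begin{proof}
Extend $\nu$ to a Hecke character of $\rk'$, and apply Flicker's theorem (\cite{Fl88}) to the corresponding twist of $\Pi'$. It says that $\mathcal P\neq0$ if and only if the partial Asai $L$-function $\oL^S(s,\Pi',\mathrm{As}\otimes\nu)$ has a pole at $s=1$. The tensor induction of the restriction to $\rk'$ of a local parameter $V$ is $\Sym^2V\oplus(\wedge^2V\otimes\omega)$. Hence
\[
\oL^S(s,\Pi',\mathrm{As}\otimes\nu)=\oL^S(s,\Pi,\wedge^2\otimes\eta^{-1})\cdot\oL^S(s,\Pi,\Sym^2\otimes\nu).
\]
On the other hand,
\[
\oL^S(s,\Pi,\Sym^2\otimes\nu)\cdot\oL^S(s,\Pi,\wedge^2\otimes\nu)=\oL^S(s,\Pi\times\Pi^\vee\otimes\omega)
\]
is holomorphic at $s=1$ (\cite{JS81}), and neither factor on the left vanishes there (\cite{Sh97}). So $\oL^S(1,\Pi,\Sym^2\otimes\nu)$ is finite and nonzero, and the lemma follows.
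\end{proof}

Let $D:=\dim\CX_{2n,\rk}$, and let $F_\nu$ be the coefficient system of $\nu\circ\det$. Comparing infinitesimal characters in $\Pi\cong\Pi^\vee\otimes\eta$ gives a perfect invariant pairing $F_\mu^\vee\otimes F_\mu^\vee\otimes F_\nu^\vee\to\BC$. We pull back along the proper map $\CX_{2n,\rk}\to\CX_{2n,\rk'}$, multiply by the class of $\nu\circ\det$ in $\oH^0(\CX_{2n,\rk},F_\nu^\vee)$, apply this pairing, and integrate. The result is a modular symbol
\[
\wp:\oH^D(\Pi'_\infty\otimes F_\mu^\vee\otimes F_\mu^\vee)\otimes\Pi'_f\longrightarrow\oH_c^D(\CX_{2n,\rk},\BC)\longrightarrow\BC .
\]

\begin{lem}\label{lem:PD}
The modular symbol $\wp$ is nonzero if and only if $\mathcal P\neq0$.
\end{lem}

\begin{proof}
Since $\omega_\infty=1$, we have $\Pi_\infty\otimes\nu_\infty\cong\Pi_\infty^\vee$. By Schur's lemma the duality pairing $\beta$ spans the continuous $\GL_{2n}(\rk_\infty)$-invariant functionals on $\Pi'_\infty\otimes\nu_\infty$. Thus $\mathcal P=\beta\otimes\mathcal P_f$ for a functional $\mathcal P_f$ on $\Pi'_f$. Computing with differential forms gives $\wp=\wp_\infty\otimes\mathcal P_f$ up to a nonzero constant. Here $\wp_\infty$ takes values in $\oH^D(\BC)\cong\BC$, and is induced by restriction to the diagonal, by $\beta$, and by the pairing of coefficients.

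It remains to see that $\wp_\infty\neq0$. Put $V:=\Pi_\infty\otimes F_\mu^\vee$. The two pairings identify $V$ with its contragredient as a $(\mathfrak g_\infty,C_\infty^0)$-module. On external products of classes, $\wp_\infty$ is therefore the Poincar\'e duality pairing
\[
\oH^q(V)\times\oH^{D-q}(V)\to\BC .
\]
This pairing is perfect (\cite[Chapter I]{BW00}), and $\oH^q(V)\neq0$ for some $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
We have $\tw\Pi\cong\tw\Pi^\vee\otimes\tw\eta$, and $\tw\Pi$ is unramified at the same places as $\Pi$. So both lemmas apply to $(\tw\Pi,\tw\eta)$ with the same field $\rk'$. Satake parameters show that $\tw(\Pi')$ is the base change of $\tw\Pi$, and $\tw\nu=\tw\eta^{-1}\omega$. Every step in the definition of $\wp$ commutes with $\sigma$. Hence the modular symbol of $(\tw\Pi,\tw\eta)$ is a nonzero multiple of $\sigma\circ\wp\circ\sigma^{-1}$. Now apply Lemmas \ref{lem:FR} and \ref{lem:PD} to both pairs.
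\end{proof}

\section{Non-vanishing of Central Values}\label{sec:NV}

\subsection{Notation}\label{sec:not}
Let $\tau$ be an isobaric automorphic representation of $\GL_m$ over a number field, and let $\iota$ be a complex embedding of the field. The $L$-parameter at the place of $\iota$ restricts on $\BC^\times$, with the coordinate given by $\iota$, to a sum of characters $z^p\bar z^q$. We call the pairs $(p,q)$ the \emph{types} of $\tau$ at $\iota$, and the numbers $p$ its \emph{exponents}. If always $p+q=w$, we say that $\tau$ has \emph{weight} $w$.

Suppose that the exponents are distinct at each $\iota$, and lie all in $\BZ$ or all in $\half+\BZ$. Each cuspidal summand of $\tau$ then becomes regular algebraic after twisting by $|\det|^t$ for some $t\in\half\BZ$. By \cite{Cl90} it has a weight $w$, and its twist by $|\det|^{-w/2}$ is unitary. We define $\tw\tau$ summand by summand, by twisting by $|\det|^t$, applying $\sigma$, and twisting back. The types of $\tw\tau$ at $\iota$ are those of $\tau$ at $\sigma^{-1}\iota$. Satake parameters show that this operation commutes with character twists, base change and automorphic induction.

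Let $N_m\subset P_m\subset\GL_m$ be the upper unipotent and mirabolic subgroups, and fix a nontrivial additive character $\psi$. Let $V$ be a smooth representation of $\GL_m$ over a $p$-adic field, with a one-dimensional space of Whittaker functionals. By \cite{BZ77}, $V$ has an irreducible $P_m$-submodule $V^0$, which restriction of Whittaker functions identifies with the compact induction $\mathrm{ind}_{N_m}^{P_m}\psi$. The Jacquet modules of $V^0$ along proper standard parabolic subgroups vanish. Hence an automorphic form $\varphi$ with one local component in $V^0$ has the Fourier expansion
\begin{equation}\label{fourier}
\varphi(p)=\sum_{\gamma\in N_m(\rk)\backslash P_m(\rk)}W_\varphi(\gamma p),\qquad p\in P_m(\BA),
\end{equation}
just as a cusp form does.

\subsection{Twists of large rank}

\begin{thm}\label{thm:NV}
Let $\rk_0$ be totally real and $m\geq1$. There is a constant $R=R(\rk_0,m)$ with the following property. Let $\lambda_1>\dots>\lambda_m$ be integers with $\lambda_j-\lambda_{j+1}\geq R$ and $\lambda_m\geq R$. Let $\tau_1,\dots,\tau_l$ be unitary cuspidal representations over $\rk_0$ of total rank at most $m$, and let $S_0$ be a finite set of finite places. Then there is an isobaric sum $\Sigma$ of unitary cuspidal representations, of rank $2m+1$, such that:
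\begin{enumerate}
\item at every real place, $\Sigma$ has trivial central character and types $(0,0)$, $\pm(\lambda_j,-\lambda_j)$;
\item $\oL(\half,\tau_i\times\Sigma)\neq0$ for all $i$, and the local factors at $S_0$ are finite at $\half$.
\end{enumerate}
\end{thm}

\begin{proof}
In this proof $\rk=\rk_0$. After deleting repetitions and adding Hecke characters, we may assume that the $\tau_i$ are distinct and of total rank $m$. Fix a finite place $w\nmid2$ where $\psi$ and all $\tau_i$ are unramified. Fix a finite order Hecke character $\nu$, trivial at infinity, whose restriction to $\mathcal O_w^\times$ has order greater than $2m$. Put $\tau:=\bplus_i\tau_i\otimes\nu$. It suffices to find $\Sigma$ for $\tau$ and then to twist it by $\nu$. We realize $\tau$ by Eisenstein series on $\GL_m$. This realization is generic, because the summands are distinct.

\emph{Step 1: the integral.} We use the construction of \cite[Part B]{GPR87}. Let $G=\mathrm{Sp}_{2m}$, with Siegel parabolic subgroup $P=\GL_m\ltimes U$, opposite radical $\overline U$, and maximal unipotent subgroup $N=N_mU$. A tilde denotes the metaplectic cover. The Weil representation $\omega$ acts on $\mathcal S(\BA^m)$ by
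\[
\omega(a)\Phi(x)=\gamma(a)|\det a|^{1/2}\Phi(xa),\qquad\omega(u(b))\Phi(x)=\psi(xb\,{}^tx)\Phi(x),
\]
where $\gamma$ is a genuine character of $\widetilde\GL_m$ and $b$ is a symmetric matrix. Let $\theta_\Phi$ be the theta series. For $f\in\Ind_{\widetilde P}^{\widetilde G}(\gamma^{-1}\tau)$, let $f_s$ be the standard section obtained by twisting by $|\det|^s$. The Eisenstein series $E(g,f_s)$ is holomorphic at $s=0$, which lies on the unitary axis. Put $e_m:=(0,\dots,0,1)$ and
\[
\Psi_s(g):=\omega(g)\Phi(e_m)\cdot W_{f_s(g)}(1),\qquad\Psi:=\Psi_0=\textstyle\prod_v\Psi_v .
\]
This function transforms on the left by a generic character $\psi_N$ of $N$.

Let $S$ be a finite set of places containing $S_0$, $w$, the places above $2$ and $\infty$, and those where $\tau$ or $\psi$ ramifies. Outside $S$ take unramified data. At a finite $v\in S$, choose $x_v\in\tau_v^0$ with $W_{x_v}(1)=1$. Let $\Phi_v$ be the characteristic function of $e_mC_v$, where $C_v\subset\GL_m(\rk_v)$ is an open compact subgroup fixing $x_v$, with $-e_m\notin e_mC_v$. Let $f_v$ be supported on $\widetilde P\,\overline U_v^0$ and equal to $x_v$ on $\overline U_v^0$, an open compact subgroup of $\overline U(\rk_v)$ fixing $\Phi_v$. At $w$ we take $\overline U_w^0=\overline U(\mathfrak p_w^{2j})$ with $j$ large, and write $f=f^{(j)}$. For these places, $\Psi_v(1)=1$ and $\Psi_v$ has compact support modulo $N(\rk_v)$.

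Let $\varphi$ be a factorizable vector, unramified outside $S$, in a cuspidal representation $\pi$ of $G(\BA)$. Unfold $E$ and then $\theta_\Phi$. The term $x=0$ vanishes by cuspidality, and the other $x$ form one orbit, with stabilizer $P_m$. Where $\omega(g)\Phi(e_m)\neq0$, the $w$-component of $f_s(g)$ lies in $\tau_w^0$, so \eqref{fourier} applies. For $\Re s$ large we get
\begin{equation}\label{unfold}
\int_{G(\rk)\backslash G(\BA)}\varphi\,\theta_\Phi\,E(\cdot,f_s)=\int_{N(\BA)\backslash G(\BA)}W_\varphi\Psi_s
=\oZ_S(s)\,\frac{\oL^S(s+\half,\pi\times\tau)}{\oL^S(2s+1,\tau,\Sym^2)},
\end{equation}
where $\oZ_S$ is the product of the local integrals at $S$. The unramified factors come from the Casselman--Shalika formula and Littlewood's identity
\[
\sum_\kappa\mathrm{so}_\kappa(y)\,s_\kappa(x)=\prod_{i\leq i'}(1-x_ix_{i'})\prod_{i=1}^m\det(1-x_iy)^{-1},\qquad y\in\mathrm{SO}_{2m+1}(\BC).
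\]

\emph{Step 2: the limit in $j$.} Fix $C_\infty$-finite data at infinity, where $C_\infty$ is now maximal compact in $G(\rk_\infty)$. The constant term of $E(\cdot,f^{(j)})$ along $U$ is $f^{(j)}$ plus terms in which summands of $\tau$, of some total rank $m'>0$, are replaced by their contragredients. The scalars $\mathcal O_w^\times\subset\GL_m(\rk_w)$ act on the left of such a term by $\nu^{m-2m'}$, and on the right by $\nu^m$. These characters are different. Hence such a term vanishes at every point whose $w$-component lies in $N(\rk_w)$.

We claim that there is $r'=r'(\rk_0,m)$ such that
\begin{equation}\label{limit}
\sup_{u\in N(\BA),\ h\in\widetilde G(\rk_\infty)}\|h\|^{-r'}\,\bigl|E(uh,f^{(j)})-f^{(j)}(uh)\bigr|\longrightarrow0\qquad(j\to\infty).
\end{equation}
The cuspidal exponents of $E$ are unitary. So $E$ and all its derivatives have a growth exponent $r$ that depends only on $\rk_0$ and $m$ (\cite[I.4.1]{MW95}). Up to a scalar of modulus at most $1$, the section $f^{(j)}$ is the right translate of $f^{(0)}$ by the scalar matrix $\varpi_w^{-j}\in\GL_m(\rk_w)$. Thus each derivative of $E(g,f^{(j)})$ is $O(q_w^{rj}\|g\|^r)$, and $E(\cdot,f^{(j)})$ is right invariant under $U(\mathfrak p_w^{j_0-2j})$ for a fixed $j_0$.

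We may take $u$ in a compact set, with integral finite components. Expand $E(\,\cdot\,uh,f^{(j)})$ in a Fourier series on $U(\rk)\backslash U(\BA)$. The frequencies lie in a fixed lattice, and the nonzero ones have length $\gg q_w^{2j/[\rk:\BQ]}$. Each integration by parts costs a factor $O(\|h\|^2)$. A number of integrations by parts that depends only on $r$, $m$ and $[\rk:\BQ]$ gives \eqref{limit}.

The values $f^{(j)}(uh)$ do not depend on $j$. The $\psi_N$-coefficient of $\theta_\Phi f^{(j)}$ at $h$ involves only the terms $x=\pm e_m$ of the theta series. By the choice of $\Phi_w$, it equals $\Psi_\infty(h)$.

\emph{Step 3: projection to a discrete series.} Let $\pi_\infty$ be the $\psi_N$-generic discrete series of $G(\rk_\infty)$ with infinitesimal character $\lambda$ at every place. By \cite{TV72}, its $C_\infty$-finite matrix coefficients decay faster than any prescribed power of $\|h\|$ once $R$ is large. We choose $R$ so that the integrals below converge absolutely. This choice depends only on $\rk_0$ and $m$.

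We use two facts from \cite[Sections 15.2, 15.3]{W92}. First, for some such coefficient $c$, the Whittaker function $W_c(h):=\int_{N(\rk_\infty)}c(uh)\overline{\psi_N(u)}\,du$ is nonzero. Second, there is $\epsilon>0$ such that the $C_\infty$-finite Whittaker functions of $\pi_\infty$ satisfy
\begin{equation}\label{gauge}
|W(ak)|\ll_l\delta^{1/2}(a)\prod_{\alpha\ \mathrm{simple}}|\alpha(a)|^\epsilon(1+|\alpha(a)|)^{-l}\qquad(l\geq0).
\end{equation}
Here $a$ is diagonal, $k\in C_\infty$, and $\delta$ is the modulus of the Borel subgroup.

The functions $\Psi_\infty$ span a dense subspace of $L^2(N(\rk_\infty)\backslash G(\rk_\infty),\psi_N)$. Indeed, the unitary representation $\omega\otimes\Ind_{\widetilde P}^{\widetilde G}(\gamma^{-1}\tau_\infty)$ is induced from the representation $\tau_\infty|_{P_m}\otimes\psi_N|_U$ of $P_mU$. Restriction of Whittaker functions extends to a bounded surjection from $\tau_\infty|_{P_m}$ onto the irreducible unitary representation $\Ind_{N_m}^{P_m}\psi$ (\cite[I, Section 3]{JS81}). The induced surjection is $\Phi\otimes f\mapsto\Psi_\infty$. We may therefore choose the data at infinity so that
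\[
\int_{G(\rk_\infty)}\overline{c(h)}\,\Psi_\infty(h)\,dh=\langle\Psi_\infty,W_c\rangle\neq0 .
\]
Now put
\[
\varphi_j(g):=\int_{G(\rk_\infty)}\overline{c(h)}\,\theta_\Phi(gh)E(gh,f^{(j)})\,dh .
\]
By Step 2, the $\psi_N$-coefficient of $\varphi_j$ at $1$ tends to $\langle\Psi_\infty,W_c\rangle$. Fix a large $j$ with $\varphi_j\neq0$. The function $\varphi_j$ has moderate growth, is $C_\infty$-finite, and generates a multiple of $\pi_\infty$. It is a cusp form, because matrix coefficients of discrete series have zero integral along the unipotent radical of every proper parabolic subgroup.

\emph{Step 4: conclusion.} In $\langle\varphi_j,\varphi_j\rangle\neq0$, move the convolution from the first factor to the second. We find that the left side of \eqref{unfold} is nonzero at $s=0$ for some $\varphi$ in a cuspidal representation $\pi$ with infinite component $\overline{\pi_\infty}$. In particular $\pi$ is generic. The factors of $\oZ_S$ at finite places are entire. The archimedean factor is holomorphic on a neighbourhood of $\Re s\geq0$, by \eqref{gauge} and the Cauchy--Schwarz inequality. The denominator in \eqref{unfold} does not vanish at $s=0$ (\cite{Sh81,Sh97}). Hence $\oL^S(s,\pi\times\tau)$ has no zero at $\half$.

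Let $\Sigma$ be the transfer of $\pi$ to $\GL_{2m+1}$. By \cite[Sections 6, 7]{CKPS04}, it is an isobaric sum of unitary cuspidal representations, and it matches $\pi$ at the archimedean and unramified places. This gives (1). The functions $\oL(s,\tau_i\otimes\nu\times\Sigma)$ are holomorphic at $\half$, and local factors have no zeros. So the non-vanishing of the product of their partial $L$-functions gives both assertions of (2).
\end{proof}

\subsection{Twists of Hecke characters}

\begin{lem}\label{lem:Hecke}
Let $E_0\subset\BC$ be an imaginary quadratic field. For $1\leq i\leq l$, let $\vartheta_i$ be an algebraic Hecke character of a finite extension $K_i$ of $E_0$. Assume that its exponents are $\geq1$ at the embeddings that fix $E_0$, and $\leq0$ at the others. Then there is a finite order Hecke character $\nu$ of $E_0$ with $\oL(0,\vartheta_i\nu_{K_i})\neq0$ for all $i$.
\end{lem}

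\begin{proof}
Choose a prime $p$ that splits in $E_0$ and is prime to the conductors. The CM type of $\vartheta_i$ is lifted from $E_0$, hence is $p$-ordinary. Kings and Sprang (\cite{KS}, extending work of Katz) construct a $p$-adic measure whose integral against a critical character of this CM type is the $L$-value at $0$, multiplied by nonzero periods and explicit local factors. The local factors are nonzero when the weight is large.

Let $\Gamma$ be the Galois group of the $\BZ_p^2$-extension of $E_0$. Multiply the measure for $K_i$ by the $p$-adic avatar of $\vartheta_i$, and push it forward to a measure $g_i$ on $\Gamma$. For large and sufficiently divisible $a$, some Hecke character of $E_0$ with exponents $(a,0)$ has an avatar that factors through $\Gamma$. At this character $g_i$ is nonzero, since the $L$-value lies in the range of absolute convergence. Measures on $\Gamma$ form an integral domain, so $g_1\cdots g_l\neq0$. This product is therefore nonzero at some character $\nu$ of finite order.
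\end{proof}

\section{Eisenstein Cohomology and Modular Symbols}\label{sec:MS}

In this section $\rk$ is any number field, and $\CX_m:=\CX_{m,\rk}$.

\subsection{Nested representations}

\begin{dfn}
An isobaric representation $\tau$ of $\GL_m(\BA)$ is \emph{nested} if its exponents lie in $\frac{m-1}2+\BZ$, and any two of its $m$ types $(p,q)$, $(p',q')$ at the same embedding satisfy $(p-p')(q-q')<0$.
\end{dfn}

Let $\tau$ be nested; then so is $\tw\tau$. Order the cuspidal summands $\tau_i$ by decreasing weight, and let $I(\tau)$ be the normalized induced representation. At a finite place it is isomorphic to a standard module, since two segments that are out of order have centres less than $1$ apart and so are unlinked. The inequalities imply that $I(\tau)_\infty$ is irreducible, generic and cohomological. Let $F_\tau$ be its coefficient system, and $\varepsilon_\tau$ the sign of its central character.

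Put $b_m:=r_1\lfloor m^2/4\rfloor+r_2\,m(m-1)/2$, where $(r_1,r_2)$ is the signature of $\rk$. The cohomology $\oH^*(I(\tau)_\infty\otimes F_\tau^\vee)$ starts in degree $b_m$. In that degree it is the regular representation of $\pi_0(\rk_\infty^\times)$ if $m$ is even, and the character $\varepsilon_\tau$ if $m$ is odd (see \cite[Section 1.1]{JLS}). Let $\oH(\tau)\subset\oH^{b_m}(\CX_m,F_\tau^\vee)$ be the generalized eigenspace on which almost all spherical Hecke algebras have the eigenvalues of $\tau$. Then $\sigma$ maps $\oH(\tau)$ onto $\oH(\tw\tau)$.

\begin{lem}\label{lem:Eis}
Eisenstein series realize $I(\tau)$ in the space of automorphic forms, with nonzero Whittaker coefficient. They induce an isomorphism
\[
\oH^{b_m}(I(\tau)_\infty\otimes F_\tau^\vee)\otimes I(\tau)_f\xrightarrow{\ \sim\ }\oH(\tau).
\]
\end{lem}

\begin{proof}
Nestedness excludes $\tau_i\cong\tau_j$ and $\tau_i\cong\tau_j|\det|$ for $i\neq j$. So for $i<j$ the value $\oL(0,\tau_i\times\tau_j^\vee)$ is finite, and $\oL(1,\tau_i\times\tau_j^\vee)$ is finite and nonzero. The normalized intertwining operators are holomorphic on the closed positive chamber (\cite{MW89}). Hence the Eisenstein series are holomorphic at our point. Their Whittaker coefficient is a product of Jacquet integrals divided by $\prod_{i<j}\oL^S(1,\tau_i\times\tau_j^\vee)$, and is nonzero.

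By \cite[Theorem 18]{Fr98}, \cite[Theorems 1.4, 2.3]{FS98} and \cite{JS81}, we have $\oH(\tau)=\oH^{b_m}(\mathcal A_\tau\otimes F_\tau^\vee)$, where $\mathcal A_\tau$ is spanned by the Taylor coefficients of these Eisenstein series. Since the $\tau_i$ are distinct, the constant term shows that $\mathcal A_\tau$ is induced from $(\bigotimes_i\tau_i)\otimes\BC[\mathfrak a]$. Here $\mathfrak a$ is the real Lie algebra of the $\BQ$-split centre of the Levi subgroup, modulo $\BR$. By \cite[Theorem III.3.3]{BW00}, the map on cohomology induced by $I(\tau)\subset\mathcal A_\tau$ is the identity of a graded space tensored with
\[
\wedge^*\mathfrak a_\BC^*=\oH^*(\mathfrak a,\BC)\to\oH^*(\mathfrak a,\BC[\mathfrak a])=\BC .
\]
It is therefore bijective in the lowest degree.
\end{proof}

For each representation $I(\tau)_\infty$, fix a Whittaker functional, and a generator of each $\varepsilon$-eigenline of the cohomology in degree $b_m$. The global Whittaker coefficient then defines a nonzero $\GL_m(\BA_f)$-map $\alpha\mapsto W_\alpha$ from $\oH(\tau)[\varepsilon]$ to Whittaker functions on $\GL_m(\BA_f)$. For a Whittaker function $W$, put
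\[
\tw W(g):=\sigma\bigl(W(\mathrm{diag}(t_\sigma^{1-m},\dots,t_\sigma^{-1},1)\,g)\bigr).
\]
The Whittaker functional on $I(\tw\tau)_f$ is unique up to a scalar. Hence
\begin{equation}\label{u}
W_{\sigma\alpha}=u_\sigma(\tau,\varepsilon)\cdot\tw W_\alpha\qquad(\alpha\in\oH(\tau)[\varepsilon])
\end{equation}
for some $u_\sigma(\tau,\varepsilon)\in\BC^\times$.

\subsection{Modular symbols for two Eisenstein classes}
Let $M$ be even, and embed $H:=\GL_{M-1}$ in $G:=\GL_M$ as the upper left block. Let $A$ and $B$ be nested representations of $G(\BA)$ and $H(\BA)$. Assume that they are \emph{interlaced}: at each $\iota$, the negative of exactly one exponent of $B$ lies between any two consecutive exponents of $A$. By the branching law there is then a nonzero $H$-invariant pairing $F_A^\vee\otimes F_B^\vee\to\BC$. We fix one, and transport it by each $\sigma$. Put $\mathcal Y:=H(\rk)\backslash H(\BA)/C_\infty^0$, which has dimension $b_M+b_{M-1}$ and maps to $\CX_M$ and $\CX_{M-1}$.

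For a nonzero proper subspace $V$ of the standard representation, let $U_V$ be the abelian unipotent radical of its stabilizer $Q_V\subset G$.

\begin{dfn}
A \emph{test datum} is an open compact subgroup $\Gamma\subset G(\BA_f)$ with a finite order character $\theta$, such that $\theta$ is nontrivial on $\Gamma\cap h^{-1}U_V(\BA_f)h$ for every nonzero proper coordinate subspace $V$ and every $h\in H(\BA_f)$.
\end{dfn}

\begin{lem}\label{lem:MS}
Let $(\Gamma,\theta)$ be a test datum, let $\alpha\in\oH(A)$ be $\theta$-isotypic, and let $\beta\in\oH(B)$. Let $\omega_\alpha$ and $\omega_\beta$ be the Eisenstein forms that represent them. Then
\[
\wp(\alpha,\beta):=\int_{\mathcal Y}\omega_\alpha\wedge\omega_\beta
\]
converges absolutely, and $\sigma(\wp(\alpha,\beta))=\wp(\sigma\alpha,\sigma\beta)$.
\end{lem}

\begin{proof}
Let $\varphi$ be a $\theta$-isotypic function on $G(\rk)\backslash G(\BA)$, and let $V$ be a coordinate subspace as above. The constant term $\varphi_{U_V}$ vanishes on $G(\rk_\infty)H(\BA_f)\Gamma$. Indeed, at such a point $g$ there is $\gamma\in\Gamma$ with $\theta(\gamma)\neq1$ and $g\gamma g^{-1}\in U_V(\BA_f)$.

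By reduction theory, each point of $H(\rk)\backslash H(\BA)$ has the form $ac$, where $a$ is diagonal with entries in $\BR_+^\times$ and $c$ lies in a fixed compact set. Order the $M$ diagonal entries of $a$, one of which is $1$. Take for $V$ the coordinate subspace at the largest ratio of consecutive entries. By \cite[I.2.10]{MW95}, if $\varphi$ has uniform moderate growth, then it is rapidly decreasing on $H(\rk)\backslash H(\BA)$. This proves convergence.

Fix a neat open normal subgroup of $\Gamma$ contained in $\ker\theta$. Let $X$ be the quotient of $\CX_M$ at this level, $Y$ the corresponding quotient of $\mathcal Y$, and $\widehat X$ the reductive Borel--Serre compactification. Every sequence going to infinity in $Y$ has a subsequence that converges to a boundary point of $\widehat X$. By the description of $H(\rk)\backslash H(\BA)$ above, such a point belongs to a parabolic subgroup contained in some $Q_V$, with $V$ a coordinate subspace, and has finite adelic coordinate in $H(\BA_f)$. Let $Z$ be the $\Gamma$-saturation of the set of these limit points. It is compact.

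We claim that the complex of germs along $Z$ of $\theta$-isotypic $F_A^\vee$-valued forms on $X$ is acyclic, and that the same holds for forms of uniform moderate growth. The space $\widehat X$ has partitions of unity with bounded invariant derivatives (see \cite[Section 13]{GHM94}), so the claim is local. At a point of $Z$, the $\theta$-isotypic germs form a direct summand of the complex of germs with zero constant term along $U_V$. The point has a basis of neighbourhoods that are stable under $U_V(\rk_\infty)$.

The group $Q_V(\rk_\infty)^0$ is transitive on the symmetric space. So the last complex computes the relative Lie algebra cohomology of $\mathfrak q_V$ with coefficients in $\mathcal F\otimes F_A^\vee$, where $\mathcal F$ is the corresponding space of germs of functions on $Q_V(\rk_\infty)$ with zero constant term. By the Hochschild--Serre spectral sequence, and a filtration of $F_A^\vee$, it suffices to prove $\oH^*(\mathfrak u_V,\mathcal F)=0$.

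Let $\Delta$ be the sum of the squares of a basis of $\mathfrak u_V$. It acts by zero on this cohomology, since $\mathfrak u_V$ is abelian. At a point $q$, it multiplies the Fourier coefficient of frequency $y$ along $U_V$ by $-|\mathrm{Ad}^*(q^{-1})y|^2$. The frequencies that occur are nonzero elements of a lattice. So the inverse multiplier and all its invariant derivatives are bounded by one fixed power of $\|q\|$. Hence $\Delta$ is bijective on $\mathcal F$, with or without the growth condition, and the claim follows.

By the claim without growth condition, $\alpha$ has a unique $\theta$-isotypic lift
\[
\tilde\alpha\in\varinjlim_{\mathcal O\supset Z}\oH^{b_M}(X,\mathcal O\cap X;F_A^\vee),
\]
where $\mathcal O$ runs over the neighbourhoods of $Z$. Its pullback to $Y$ has compact support. By uniqueness, $\sigma\tilde\alpha$ is the lift of $\sigma\alpha$ for the test datum $(\Gamma,\sigma\circ\theta)$. So $\int_Y\tilde\alpha\cup\beta$ is compatible with $\sigma$.

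By the claim with growth condition, there is a $\theta$-isotypic form $\zeta$ of uniform moderate growth such that $\omega_\alpha-d\zeta$ vanishes near $Z$. This form represents $\tilde\alpha$. Since $\zeta$ is rapidly decreasing on $Y$, Stokes' theorem gives $\int_Yd\zeta\wedge\omega_\beta=0$. Hence $\wp(\alpha,\beta)=\int_Y\tilde\alpha\cup\beta$, up to the rational volume of the level subgroup.
\end{proof}

\subsection{Rationality of Rankin--Selberg values}
For Whittaker functions $W$ of $I(A)_v$ and $W'$ of $I(B)_v$, taken for opposite additive characters, let $\oZ_v^\circ(W,W')$ be the value at $s=\half$ of
\[
\oL(s,A_v\times B_v)^{-1}\int_{N_{M-1}(\rk_v)\backslash H(\rk_v)}W(h)W'(h)|\det h|^{s-\frac12}\,dh .
\]
For finite $v$ this expression is a Laurent polynomial in $q_v^{\frac12-s}$, and the $L$-factor is the normalized generator of the ideal of integrals (\cite{JPSS83}). We apply $\sigma$ coefficient by coefficient and change variables. For $\oZ_f^\circ:=\prod_{v\nmid\infty}\oZ_v^\circ$ this gives
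\begin{equation}\label{local}
\oZ_f^\circ(\tw W,\tw W')=\sigma(\omega_B(t_\sigma))\cdot\sigma\bigl(\oZ_f^\circ(W,W')\bigr),
\end{equation}
where $\omega_B$ is the central character of $B$.

For any types $(p,q)$ of $A$ and $(p',q')$ of $B$ at the same embedding, nestedness and interlacing show that $p+p'$ and $q+q'$ have opposite signs. It follows that the archimedean factor of $\oL(s,A\times B)$ is finite at $\half$. It also follows that $\oL(s,\tau\times\tau')$ is holomorphic at $\half$ for all cuspidal summands $\tau$ of $A$ and $\tau'$ of $B$.

\begin{thm}\label{thm:RS}
Let $A$ and $B$ be nested and interlaced. Assume that $\oL(\half,A_v\times B_v)$ and $\oL(\half,A_v^\vee\times B_v^\vee)$ are finite at two finite places $v=v_1,v_2$. Then for all $\sigma\in\Aut(\BC)$,
\[
u_\sigma(A,\varepsilon_B)\cdot\oL_f(\half,\tw A\times\tw B)=z_\sigma\cdot\sigma\bigl(\oL_f(\half,A\times B)\bigr),
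\]
where $z_\sigma\in\BC^\times$ depends only on $\sigma$, $B$ and the types of $A$.
\end{thm}

\begin{proof}
We first construct a test datum. At $v=v_1$, let $\Gamma_1$ be the group of elements of $P_M(\rk_v)$ that are congruent to $1$ modulo $\mathfrak p_v$. Let $\theta_1(\gamma):=\psi'(\sum_i\gamma_{i,i+1})$, where $\psi'$ is an additive character of conductor $\mathfrak p_v^2$. Let $V\neq0$ be any subspace of $V_0:=\langle e_1,\dots,e_{M-1}\rangle\subset\rk_v^M$. If $\theta_1$ were trivial on $\Gamma_1\cap U_V$, the reduction of $V$ would be stable under the nilpotent map $e_i\mapsto e_{i+1}$. It would then contain $e_M$, which is impossible. As $P_M$ preserves $V_0$, every $P_M(\rk_v)$-conjugate of $(\Gamma_1,\theta_1)$ has the same non-triviality property.

The module $I(A)_v^0\cong\mathrm{ind}_{N_M}^{P_M}\psi'$ contains a $\theta_1$-eigenvector, supported on $N_M\Gamma_1$. Being irreducible, it is spanned by the translates of this vector. Since $\oL(\half,A_v\times B_v)$ is finite, $\oZ_v^\circ$ is nonzero on $I(A)_v^0\otimes I(B)_v$. After conjugating $(\Gamma_1,\theta_1)$, we thus find a $\theta_1$-eigenvector in $I(A)_v^0$ on which $\oZ_v^\circ$ is nonzero.

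At $v_2$, argue in the same way after applying $g\mapsto{}^tg^{-1}$, and use the local functional equation. This gives a pair $(\Gamma_2,\theta_2)$ that handles all proper subspaces containing $e_M$. Every coordinate subspace lies in $V_0$ or contains $e_M$. At the other places choose any vectors on which $\oZ_v^\circ$ is nonzero, almost all spherical. Enlarge $\Gamma_1\times\Gamma_2$ by a small open subgroup that it normalizes. We obtain a test datum $(\Gamma,\theta)$, a $\theta$-isotypic class $\alpha\in\oH(A)[\varepsilon_B]$, and a class $\beta\in\oH(B)$, with $\oZ_f^\circ(W_\alpha,W_\beta)\neq0$.

Insert $|\det h|^{s-\frac12}$ in the integral $\wp(\alpha,\beta)$. By rapid decay the result is entire in $s$. For $\Re s$ large it unfolds, by \eqref{fourier}, to the Rankin--Selberg integral. At $s=\half$ we obtain
\begin{equation}\label{RSformula}
\wp(\alpha,\beta)=\wp_\infty(A,B)\cdot\oZ_f^\circ(W_\alpha,W_\beta)\cdot\oL_f(\half,A\times B).
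\end{equation}
Here $\wp_\infty(A,B)$ is the archimedean modular symbol, evaluated on the fixed generators. It depends only on $A_\infty$ and $B_\infty$, and $A_\infty$ is determined by its types because $M$ is even. The archimedean modular symbol of two interlaced generic cohomological representations is nonzero. This is \cite[Theorem 1.6(b)]{JLS}, which extends \cite{S17} to non-tempered representations. By equivariance under $\pi_0(\rk_\infty^\times)$, it is supported on the $\varepsilon_B$-eigenline of $A_\infty$. Hence $\wp_\infty(A,B)\neq0$.

The class $\sigma\alpha$ is again given by a vector with $v_1$-component in the submodule of Section \ref{sec:not}. So \eqref{RSformula} also holds for $(\sigma\alpha,\sigma\beta)$. The theorem now follows from Lemma \ref{lem:MS}, \eqref{local}, and \eqref{u} applied to $A$ and $B$.
\end{proof}

\section{Period Relations under Base Change}\label{sec:BC}

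We return to the notation of the Introduction.

\subsection{The statement}
Let $\mathfrak P$ be the multiplicative group of all functions $\Aut(\BC)\to\BC^\times$. For a family $x=(x_\sigma)$ of nonzero numbers, define $[x]\in\mathfrak P$ by
\[
[x](\sigma):=x_\sigma/\sigma(x_1).
\]
When $x$ is an expression in automorphic data, $x_\sigma$ is obtained by twisting all the data by $\sigma$. Put $E:=\BQ(\Pi,\eta)$. The families that depend only on $\sigma|_E$ give a subgroup $\mathfrak P_E$. It is divisible, being a quotient of a power of $\BC^\times$.

For $K\in\CK$ the representation $\Pi_K$ is $\eta_K$-symplectic. Indeed, at a cyclic step the exterior square $L$-function is multiplied by character twists of itself, and these do not vanish at $1$ (\cite{Sh97}). For $\rho=\Ind_K^\rk\,\xi$ and a balanced character $\chi$ of $\rk$, put
\[
\CL(\Pi;K,\xi,\chi):=\frac{\oL(\half,\Pi_K\otimes\xi\chi_K)}{\Omega_{\mu,\chi}^{\,d}\,\CG(\chi^d\det\rho)^n}.
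\]
We have $\det\rho=\xi|_{\BA^\times}\cdot\det\Ind_K^\rk1$. By \eqref{gauss}, therefore,
\[
[\CG(\chi^d\det\rho)]=[\CG(\xi\chi_K)]\cdot[\CG(\det\Ind_K^\rk1)].
\]
So Theorem \ref{thm:BD} over $K$ gives, for each sign $\varepsilon$ of $K$, an element $s(K,\varepsilon)\in\mathfrak P_E$ such that
\begin{equation}\label{s}
\CL(\tw\Pi;K,\tw\xi,\tw\chi)=s(K,\varepsilon)(\sigma)\cdot\sigma\bigl(\CL(\Pi;K,\xi,\chi)\bigr)\quad\text{whenever }(\xi\chi_K)^\natural=\varepsilon .
\end{equation}
Call $(K,\varepsilon)$ \emph{active} if one of these values $\CL(\Pi;K,\xi,\chi)$ is nonzero.

Let $\CU$ be the abelian group with generators $\langle K,\varepsilon\rangle$, for $K\in\CK$ and $\varepsilon$ a sign of $K$, and with relations
\begin{equation}\label{rel}
\sum_im_i\langle K_i,\xi_i^\natural\rangle=0\qquad\text{whenever}\qquad\sum_im_i\,\Ind_{K_i}^\rk\xi_i=0 .
\end{equation}
Here the $\xi_i$ have finite order, and the second sum is a virtual representation.

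\begin{prp}\label{prp:key}
Under condition {\rm(A)} or {\rm(B)}, there is a homomorphism $\CU\to\mathfrak P_E$ that sends $\langle K,\varepsilon\rangle$ to $s(K,\varepsilon)$ for every active pair.
\end{prp}

Since $\mathfrak P_E$ is divisible, it suffices to define the homomorphism on the subgroup generated by the active pairs. A relation among these follows from finitely many relations \eqref{rel}. So it suffices to construct, for each finite set $\mathcal T$ of pairs $(K,\xi)$, a map $t:\mathcal T\to\mathfrak P$ such that:
\begin{itemize}
\item[(i)] $t(K,\xi)$ depends only on $K$ and $\xi^\natural$;
\item[(ii)] $\prod_it(K_i,\xi_i)^{m_i}=1$ whenever $\sum_im_i\Ind_{K_i}^\rk\xi_i=0$;
\item[(iii)] $t(K,\xi)=s(K,\xi^\natural)$ if $(K,\xi^\natural)$ is active.
\end{itemize}

Let $w$ be the weight of $\Pi$, and let $a_i(\iota):=\mu_i^\iota+n+\half-i$ be its exponents. Purity of all the $\tw\Pi$ gives
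\begin{equation}\label{pure}
a_i(\iota)+a_{2n+1-i}(c\iota)=\mu_i^\iota+\mu_{2n+1-i}^{c\iota}=w
\end{equation}
for every conjugate $c\in\Aut(\BC)$ of complex conjugation. We also recall Weil's criterion: integers $(c_\iota)$ are the exponents of an algebraic Hecke character if $c_\iota+c_{c\iota}$ is independent of $\iota$ and of such $c$.

\subsection{The proof under condition (A)}\label{sec:A}
There is a balanced character $\chi_0$ of weight different from $-w$. To see this when $\rk$ contains a CM field, take a CM type lifted from that field. Put $c_\iota=-\mu_{n+1}^\iota$ on the CM type and $c_\iota=1-\mu_n^\iota$ off it. If $\rk$ contains no CM field, the exponents $\mu_n^\iota+\mu_{n+1}^\iota$ of $\eta$ all equal $w$, and we put $c_\iota=1-\lceil w/2\rceil$. After a finite order twist we have $\chi_0^\natural=1$.

All the values $\CL(\Pi;K,\xi,\chi_0)$ are taken outside the open critical strip, so they are nonzero. Put
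\[
t(K,\xi):=s(K,\xi^\natural)=[\CL(\Pi;K,\xi,\chi_0)].
\]
Properties (i) and (iii) are clear. Property (ii) holds because the $L$-function is multiplicative in $\rho$, as are $\Omega_{\mu,\chi_0}^d$ and, by \eqref{gauss}, $[\CG(\chi_0^d\det\rho)]$.

\subsection{The proof under condition (B)}
Let $\rk$ be a tower over the totally real field $\rk_0$. We may assume that (A) fails. By \eqref{pure}, every balanced character of every $K$ then has weight $-w$. We may also assume that $\rk$ has a balanced character $\chi_0$, since otherwise no pair is active. We take $\chi_0^\natural=1$.

Form a finite list $\mathcal S$ of pairs $(K,\chi)$, with $\chi$ a balanced character of $K$, as follows. For each $(K,\xi)\in\mathcal T$, include $\chi_{0,K}$ and $\xi\chi_{0,K}$. If $(K,\xi^\natural)$ is active, include also a character $\xi'\chi'_K$ of sign $\xi^\natural$ with $\CL(\Pi;K,\xi',\chi')\neq0$; we call it a \emph{witness}.

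Choose an imaginary quadratic field $E_0\subset\BC$ that embeds in none of these $K$. Let $\AI$ denote automorphic induction from $\rk E_0$ to $\rk$. Let $f$ be a function on $\CE_\rk$, with values in $\BZ$ or in $\half+\BZ$, such that $f(c\iota)=f(\bar\iota)$ for all $c$ as in \eqref{pure}. The $a_i$ are such functions. For $w'\in\BZ$, Weil's criterion provides a Hecke character $\vartheta[f,w']$ of $\rk E_0$, of weight $w'$, with exponent $f(\iota)$ at the extension of $\iota$ that fixes $E_0$. The exponents of $\AI(\vartheta[f,w'])$ at $\iota$ are $f(\iota)$ and $w'-f(\bar\iota)$.

\subsubsection{A model for $\Pi$}
The representation
\[
\Pi^\flat:=\bplus_{i=1}^n\AI(\vartheta[a_i,w])
\]
has the same types as $\Pi$. By Lemma \ref{lem:Hecke}, we can choose the characters so that $\oL(\half,\Pi_K^\flat\otimes\chi)\neq0$ for all $(K,\chi)\in\mathcal S$. Each summand stays cuspidal over $K$, and $\chi$ is balanced for it. Define $\CL(\Pi^\flat;K,\xi,\chi)$ by the same formula as for $\Pi$. Theorem \ref{thm:BD} for $\GL_2$ over $K$, applied to each summand, shows that
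\[
t^\flat(K,\xi):=[\CL(\Pi^\flat;K,\xi,\chi_0)]
\]
satisfies (i), and equals $[\CL(\Pi^\flat;K,\xi',\chi')]$ for a witness of the same sign. It satisfies (ii) as in Section \ref{sec:A}.

\subsubsection{Auxiliary representations}
Put
\[
m:=8n\sum_{(K,\chi)\in\mathcal S}[K:\rk_0],\qquad M:=2n+4mn,\qquad C:=4M .
\]
Let $R_1\geq R(\rk_0,m)$ be an odd integer that is very large compared with $C$ and $\mu$. Put
\[
\lambda_{i,j}:=3^{(i+1)m-j}R_1\qquad(0\leq i\leq n,\ 1\leq j\leq m),
\]
and $\vartheta_i:=\vartheta[-a_{i+1}-\half-\lambda_{i,1},-w]$ for $0<i<n$.

We apply Theorem \ref{thm:NV} once for each $i$, with the parameter $(\lambda_{i,j})_j$ and a fixed set $S_0$ of two places. For $i=0,n$, we apply it to the cuspidal summands of the inductions to $\rk_0$ of all $(\Pi\boxplus\Pi^\flat)_K\otimes\chi$, with $(K,\chi)\in\mathcal S$. For $0<i<n$, we use instead $((\Pi\boxplus\Pi^\flat)_{\rk E_0}\otimes\vartheta_i)_{KE_0}$. These representations have weight $0$ and total rank at most $m$. We obtain $\Sigma_0,\dots,\Sigma_n$. From now on base change is omitted from the notation. Put
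\[
\Theta:=\bplus_{0<i<n}\AI(\Sigma_i\otimes\vartheta_i),\qquad
\Xi_i:=\bplus_{j=1}^m\AI(\vartheta[\lambda_{i,j},C])\quad(i=0,n).
\]
Let $D$ consist of the numbers $\lambda_{i,j}$ for $i=0,n$, and of the nonzero numbers among $\lambda_{i,1}$ and $\lambda_{i,1}\pm\lambda_{i,j}$ for $0<i<n$. These are $2mn$ distinct positive multiples of $R_1$. Put
\[
\Pi^\dagger:=\bplus_{\delta\in D}\AI(\vartheta[\delta+R_1/2,\,w+C]),\qquad A:=\Pi\boxplus\Pi^\dagger,\qquad A^\flat:=\Pi^\flat\boxplus\Pi^\dagger .
\]
For $(K,\chi)\in\mathcal S$, consider the following representations of $\GL_{M-1}$ over $K$:
\begin{align*}
B_1(\chi)&:=\Theta\boxplus(\Sigma_0\otimes\chi)\boxplus(\Xi_n\otimes\chi_0),\\
B_2(\chi)&:=\Theta\boxplus\chi\boxplus(\Xi_0\otimes\chi)\boxplus(\Xi_n\otimes\chi_0),\\
B_3(\chi)&:=\Theta\boxplus(\Xi_0\otimes\chi)\boxplus(\Sigma_n\otimes\chi_0).
\end{align*}

\begin{lem}\label{lem:aux}
Let $B=B_j(\chi)$. Theorem \ref{thm:RS} applies over $K$ to $(A,B)$ and to $(A^\flat,B)$. Both $\oL_f(\half,A\times B)$ and $\oL_f(\half,A^\flat\times B)$ are nonzero, provided, for $j=2$, that $\chi$ is a witness. The sign $\varepsilon_B$ is $\varepsilon_\Theta\chi^\natural$ for $j=1,2$, and $\varepsilon_\Theta$ for $j=3$, where $\varepsilon_\Theta$ is the sign of the central character of $\Theta$.
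\end{lem}

\begin{proof}
The negatives of the exponents of $B$ at an embedding are:
\begin{itemize}
\item $a_{i+1}+\half$ and $a_{2n-i}-\half$, for $0<i<n$;
\item one integer between $a_{n+1}$ and $a_n$, coming from $\chi$ or $\chi_0$;
\item one integer near $\delta$ and one near $-\delta$, for each $\delta\in D$.
\end{itemize}
Here ``near'' means at a distance bounded in terms of $C$ and $\mu$. The exponents of $A$ and of $A^\flat$ are the $a_i$, together with one number near each $\pm(\delta+R_1/2)$. So both pairs are interlaced. The weights of all summands are bounded in the same way. With \eqref{pure}, this shows that $A$, $A^\flat$ and $B$ are nested.

Each of the two $L$-functions is a product over pairs of summands. A pair involving $\Pi^\dagger$ or some $\Xi_i$ has total weight $C$ or $2C$. Its value at $\half$ is an absolutely convergent Euler product. Its local factors at finite places, and those of its dual, are finite at $\half$, because local factors of unitary generic representations of rank at most $M$ have their poles in $|\Re s|\leq M$.

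The other pairs have total weight $0$, so their dual local factors at $\half$ are the complex conjugates of their own. For those involving some $\Sigma_i$, Theorem \ref{thm:NV} and inductivity give non-vanishing, and finiteness of the local factors above $S_0$. There remain $\Pi\otimes\chi$ and $\Pi^\flat\otimes\chi$. Their local components are unitary and generic, so their local factors are finite at $\half$. Their central values are nonzero by the choice of the witnesses and of $\Pi^\flat$.

Finally, the central character of $\Sigma_i$ has trivial sign. So has that of $\Xi_i$, since each of its $m$ summands contributes the same sign and $m$ is even. As $\Sigma_i$ has odd rank and $\Xi_i$ has even rank, the last assertion follows.
\end{proof}

\subsubsection{The comparison}
For a summand $\tau$ of one of the representations $B$ with nonzero values in Lemma \ref{lem:aux}, put
\[
\mathcal R_K(\tau):=\left[\frac{\oL_f(\half,\Pi_K\times\tau)}{\oL_f(\half,\Pi_K^\flat\times\tau)}\right]\in\mathfrak P .
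\]
This is defined, since by Theorem \ref{thm:RS} all the $\sigma$-twisted values are nonzero as well. Divide the identities of Theorem \ref{thm:RS} for $(A,B)$ and $(A^\flat,B)$. The constants $z_\sigma$ and the factors involving $\Pi^\dagger$ cancel, and we obtain
\[
\mathcal R_K(B)(\sigma)=u_\sigma(A_K^\flat,\varepsilon_B)/u_\sigma(A_K,\varepsilon_B).
\]
Thus $\mathcal R_K(B)$ depends only on $K$ and $\varepsilon_B$. Moreover $\mathcal R_K$ is multiplicative in isobaric sums. For fixed $K$, we draw three conclusions.
\begin{itemize}
\item From $B_1$: the class $\mathcal R_K(\Sigma_0\otimes\chi)$ depends only on $\chi^\natural$.
\item From $B_3$: the class $\mathcal R_K(\Xi_0\otimes\chi)$ is independent of $\chi$.
\item From $B_1$ and $B_2$: if $\chi$ is a witness, then $\mathcal R_K(\chi)=\mathcal R_K(\Sigma_0\otimes\chi)/\mathcal R_K(\Xi_0\otimes\chi)$.
\end{itemize}
Define
\[
t(K,\xi):=t^\flat(K,\xi)\cdot\frac{\mathcal R_K(\Sigma_0\otimes\xi\chi_0)}{\mathcal R_K(\Xi_0\otimes\xi\chi_0)} .
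\]
The first two conclusions give (i). The representations $\Pi$, $\Pi^\flat$, $\Sigma_0$, $\Xi_0$ and $\chi_0$ all come from $\rk$. So every $L$-function in this formula depends only on $\Ind_K^\rk\xi$, and multiplicatively; the same holds after twisting by $\sigma$. This gives (ii). Finally, let $\xi'\chi'_K$ be a witness of sign $\xi^\natural$. Since $\Pi$ and $\Pi^\flat$ have the same archimedean factors, the three conclusions and \eqref{s} give
\[
t(K,\xi)=[\CL(\Pi^\flat;K,\xi',\chi')]\cdot\mathcal R_K(\xi'\chi'_K)=[\CL(\Pi;K,\xi',\chi')]=s(K,\xi^\natural).
\]
This is (iii), and Proposition \ref{prp:key} is proved.

\section{Factorization of Periods and Artin Twists}\label{sec:end}

\subsection{Relations among signs}
For $K\in\CK$ and a real place $w$ of $K$, let $\mathrm{sgn}_w$ be the sign that is nontrivial only at $w$. Put
\[
x_K:=\langle K,1\rangle,\qquad y_w:=\langle K,\mathrm{sgn}_w\rangle-x_K\in\CU .
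\]
Every sign is that of a finite order character. Given a set of real places of $K$, there are infinitely many quadratic extensions of $K$ in $\CK$ in which exactly these places become complex. Indeed, it suffices to impose ramification at a finite place where $\Pi_K$ is unramified. Note also that an identity between representations induced to $K$ yields a relation \eqref{rel}, by inducing further to $\rk$.

\begin{lem}\label{lem:formal}
The following identities hold in $\CU$.
\begin{enumerate}
\item $\langle K,\varepsilon\rangle=x_K+\sum_{\varepsilon_w\neq1}y_w$.
\item Let $K'/K$ be cyclic of prime degree $p$, with $K,K'\in\CK$. Let $T$ be the set of real places of $K$ that become complex in $K'$. Then $x_{K'}=p\,x_K+\sum_{u\in T}y_u$.
\item In the situation of {\rm(2)}, let $w\notin T$ be a real place of $K$. Then $y_{w'}$ is the same for all $w'\mid w$, and $p\,y_{w'}=p\,y_w$. If $p=2$, then $y_{w'}=y_w$.
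\end{enumerate}
\end{lem}

\begin{proof}
For a cyclic extension $K'/K$ with generating character $\omega$, we have
\begin{equation}\label{cyc}
\Ind_{K'}^K\xi_{K'}=\textstyle\bigoplus_j\xi\omega^j .
\end{equation}
Take $K'/K$ quadratic, with exactly two given real places $w_1,w_2$ becoming complex. The sign of $\xi_{K'}$ does not depend on the signs of $\xi$ at $w_1$ and $w_2$. Hence, for all $\varepsilon$,
\[
\langle K,\varepsilon\rangle+\langle K,\varepsilon\,\mathrm{sgn}_{w_1}\mathrm{sgn}_{w_2}\rangle
=\langle K,\varepsilon\,\mathrm{sgn}_{w_1}\rangle+\langle K,\varepsilon\,\mathrm{sgn}_{w_2}\rangle .
\]
So the effect of changing the sign at $w_1$ does not depend on the signs at the other places. This is (1).

Assertion (2) is \eqref{cyc} with $\xi=1$. Conjugate characters of $K'$ have the same induction, so $y_{w'}$ is independent of $w'\mid w$. Taking $\xi^\natural=\mathrm{sgn}_w$ in \eqref{cyc} gives $p\,y_{w'}=p\,y_w$.

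Let $p=2$. Choose another quadratic extension $K''\in\CK$ of $K$, in which exactly the places of $T\cup\{w\}$ become complex. Embed $\mathrm{Gal}(K'K''/K)$ in $\mathrm{PGL}_2(\BC)$ as the Klein four group. By Tate's theorem (\cite[Section 6]{Se77}), this projective representation lifts to an Artin representation. The lift is induced from a character $\xi'$ of $K'$, and also from a character $\xi''$ of $K''$.

At the places of $T\cup\{w\}$, complex conjugation has eigenvalues $1$ and $-1$. At the other real places it is scalar, and after a twist we may assume that it is trivial. Then $\xi'^\natural=\mathrm{sgn}_{w'}$ for some $w'\mid w$, and $\xi''^\natural=1$. Hence $x_{K'}+y_{w'}=x_{K''}$. By (2), $x_{K''}=x_{K'}+y_w$, which proves (3).
\end{proof}

\subsection{The end of the proof}

\begin{proof}[Proof of Theorem \ref{thm:Artin}]
Let $\rho=\Ind_K^\rk\xi$ and $\varepsilon=(\xi\chi_K)^\natural$. Choose a chain $\rk=K_0\subset\dots\subset K_l=K$ of cyclic extensions of prime degrees $p_1,\dots,p_l$. All $K_i$ lie in $\CK$. For a real place $w$ of $K_i$, let $d_w$ be the number of places of $K$ above $w$ that are complex, or real with $\varepsilon$ nontrivial. For $i=0$ this is the number $d_v$ of the Introduction. Put
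\[
z_i:=[K:K_i]\,x_{K_i}+\sum_{w}d_w\,y_w\in\CU ,
\]
the sum being over the real places of $K_i$. By Lemma \ref{lem:formal}, we have $z_l=\langle K,\varepsilon\rangle$ and
\[
z_i-z_{i-1}=\sum_wd_w\,(y_{w'}-y_w).
\]
Here $w$ runs over the real places of $K_{i-1}$ that stay real in $K_i$, and $w'$ is any place above $w$. This difference is zero if $p_i=2$, and is always killed by $p_i$. Since $d_w=\sum_{w'\mid w}d_{w'}$, it is also zero if, for each $w$, the numbers $d_{w'}$ with $w'\mid w$ are equal.

If $K$ is totally imaginary, then $d_{w'}=[K:K_i]/2$, so the last condition holds at every step. Suppose that $\rho$ has nilpotent image. This image is the product of a $2$-group and a group of odd order, and the subgroup fixing $K$ decomposes accordingly. So we can choose the chain with all steps of odd degree first. At such a step, $\Ind_K^{K_i}\xi$ is the tensor product of a representation restricted from $\rk$ and one with image of odd order. Hence $d_{w'}$ depends only on the place of $\rk$ below $w'$. In all cases we conclude that
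\begin{equation}\label{final}
e\,\langle K,\varepsilon\rangle=e\,\Bigl(d\,x_\rk+\sum_{v\ \mathrm{real}}d_v\,y_v\Bigr).
\end{equation}

Fix a homomorphism as in Proposition \ref{prp:key}. Choose families $\Omega_0(\tw\Pi,\tw\eta)$ and $\Omega_v(\tw\Pi,\tw\eta)$ whose classes in $\mathfrak P_E$ are the images of $x_\rk$ and $y_v$. They do not depend on $\rho$ or $\chi$. If $(K,\varepsilon)$ is active, then \eqref{final} gives
\[
s(K,\varepsilon)^e=\Bigl[\Omega_0^d\prod_v\Omega_v^{d_v}\Bigr]^e ,
\]
and the asserted identity follows from \eqref{s}. If it is not active, then both sides of the asserted identity vanish, again by \eqref{s}. The last statement follows by letting $\sigma$ run over $\Aut(\BC/\BQ(\Pi,\eta,\rho,\chi))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fact}]
By Section \ref{sec:A}, every pair $(\rk,\varepsilon)$ is active. So $[\Omega_\varepsilon]=s(\rk,\varepsilon)=[\Omega_0\prod_{\varepsilon_v\neq1}\Omega_v]$. Both families depend only on $\sigma|_E$, so their quotient at $\sigma=1$ is fixed by $\Aut(\BC/E)$.
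\end{proof}

\end{document}
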